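# Existence and stability of self-propelled cavity solitons in vertical cavity surface-emitting lasers with frequency selective feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the bifurcation diagram of self-propelled cavity solitons (CSs) in a vertical cavity surface-emitting laser (VCSEL) with filtered delayed feedback. The diagram was previously known numerically, in one dimension and with the carriers eliminated. We keep the delay, the gain saturation and an arbitrary carrier lifetime. In one dimension and at zero feedback phase, we prove that moving CSs bifurcate from the traveling-wave threshold for all values of the other parameters. For small critical wavenumbers we construct the whole branch, which ends in a supercritical drift pitchfork. For large linewidth enhancement factor the construction also holds in two dimensions. In the same limit we prove a sharp spectral stability criterion in one dimension: the branch contains stable moving CSs exactly when the carrier lifetime is below an explicit critical value and the detuning passes an explicit threshold.

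## I. Introduction

A broad-area VCSEL with frequency selective feedback can emit narrow beams, or CSs, without a holding beam [1]. Some of these beams travel across the aperture by themselves [2], which makes them candidates for optical delay lines.

Paulau, Gomila, Colet, Matías, Loiko and Firth [3] computed the branch of one-dimensional (1D) moving CSs with the carriers eliminated. It starts at the modulational instability D of the nonlasing state and ends at a drift pitchfork M on the branch of resting CSs. They stated, without giving a proof, that the CS becomes an envelope soliton near D, and they conjectured the same diagram in two dimensions (2D). Their simulations also showed that slow carriers can suppress the moving CSs and that a change of detuning can restore them.

Later work treated a coupled-cavity model [4] and a Ginzburg–Landau reduction, which has exact resting 1D solutions [5] and numerically computed 2D ones [6]. Delay-induced drift has also been analyzed in driven cavities [7,8] and in lasers with a saturable absorber [9]. The closest analytical result is that of Pimenov *et al.* [8]. For a driven cavity, they expressed the drift threshold through numerically computed adjoint modes and found that slow carriers raise it. We know of no existence or stability proof for the moving CSs of Ref. [3].

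Here we give such proofs for the model with carriers. We start from the Hocking–Stewartson, or Pereira–Stenflo, pulse [10], whose persistence in reversible systems was studied under a transversality condition in Ref. [11]. Motion breaks reversibility, so we need two transversality conditions, and we verify both for every chirp. We handle the long-wave limit by inverting the full linear symbol, as in Ref. [12]. The stability proof combines soliton perturbation theory [13] with control of the edges of the continuous spectrum, whose importance was shown in Ref. [14].

Section II introduces the model. Section III constructs the moving CSs and their bifurcation diagram. Section IV deals with the feedback phase and Sec. V with carriers and stability. Section VI discusses the scope of the results.

## II. System and model

We consider the model of Ref. [3] in $n=1$ or $2$ transverse dimensions:

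$$
\begin{aligned}
E_t&=\kappa(1+i\alpha)(N-1)E-i\Delta_\perp E+F+i\omega_sE,\\
F_t&=-\lambda F+\sigma\lambda e^{i\phi}E(t-\tau),\\
TN_t&=\mu-N(1+|E|^2).
\end{aligned}\tag{1}
$$

Here $E$, $F$ and $N$ are the field, the feedback field and the carrier density. The parameters are the pump $\mu$, the detuning $\omega_s$, the cavity decay rate $\kappa$, the linewidth enhancement factor $\alpha\ge0$ and the carrier lifetime $T\ge0$. The feedback has strength $0<\sigma<\kappa$, phase $\phi$, bandwidth $\lambda>0$ and delay $\tau>0$. Its transfer function is

$$
H(\omega)=\frac{\sigma\lambda e^{i(\phi-\omega\tau)}}{\lambda+i\omega}=R(\omega)+iS(\omega).
$$

Let $\omega_0$ be a local maximum of $R$, and put

$$
R_0=R(\omega_0),\quad h=-R''(\omega_0),\quad G(\omega)=1-S'(\omega),\quad G_0=G(\omega_0).
$$

Section IV shows that $R_0$, $h$ and $G_0$ are positive. For $\phi=0$ the main maximum is $\omega_0=0$, with

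$$
R_0=\sigma,\qquad G_0=1+\sigma(\tau+\lambda^{-1}),\qquad h=\sigma[(\tau+\lambda^{-1})^2+\lambda^{-2}].
$$

Small waves $e^{i(\omega t+Kx)}$ on the nonlasing state obey

$$
K^2+\omega_s+\kappa(\alpha-i)(\mu-1)-iH(\omega)-\omega=0.\tag{2}
$$

The frequency $\omega_0$ therefore reaches threshold at the point D given by

$$
\mu_D=1-R_0/\kappa,\qquad k_c^2=\omega_0-S(\omega_0)+\alpha R_0-\omega_s .
$$

We assume $k_c>0$ and use $k_c$ as the measure of detuning. We also write

$$
\Gamma=\kappa(\mu-\mu_D),\qquad \alpha=\cot\vartheta,\quad 0<\vartheta\le\pi/2 .
$$

The value $\vartheta=0$ represents $\alpha=\infty$.

## III. Resting and moving cavity solitons

### A. Profile equations and results

We look for CSs of inverse width $\varepsilon$, speed $v$ and frequency $\Omega$:

$$
E=a\,e^{i(\Omega t+kx)}W\big(\varepsilon(x+vt),\varepsilon y\big),\qquad
N=\mu\big[1-a^2m\big(\varepsilon(x+vt),\varepsilon y\big)\big],
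$$

$$
k=\tfrac12G(\Omega)v,\qquad a^2=\frac{\varepsilon^2\sin\vartheta}{\kappa\mu},\qquad \eta=\varepsilon v .
$$

From now on $x,y$ denote the arguments of $W$, and $\hat q=-i\partial_x$. In 2D we take $W$ even in $y$.

The feedback acts on $W$ as the multiplier $H(\Omega+\eta\hat q)$. We write

$$
H(\Omega+p)=H(\Omega)+H'(\Omega)p+p^2J(\Omega,p),\qquad J=\int_0^1(1-s)H''(\Omega+sp)\,ds .
$$

The function $J$ and all its derivatives are bounded for $\operatorname{Im}p\le\lambda/2$. Our choice of $k$ is a Galilean transformation that cancels the drift term containing $G$. Equations (1) then become, without approximation,

$$
\begin{aligned}
&[1-iv^2J(\Omega,\eta\hat q)]W_{xx}+W_{yy}+\nu W_x-zW+e^{-i\vartheta}mW=0,\\
&(1+T\eta\,\partial_x+a^2|W|^2)\,m=|W|^2 .
\end{aligned}\tag{3}
$$

The real number $\nu$ and the complex number $z$ are tied to the laser parameters by

$$
R'(\Omega)\,v=\varepsilon\nu,\tag{4}
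$$

$$
\Gamma=R_0-R(\Omega)-\varepsilon^2\operatorname{Im}z,\tag{5}
$$

$$
k_c^2=k^2+\alpha\Gamma+\omega_0-\Omega+S(\Omega)-S(\omega_0)-\varepsilon^2\operatorname{Re}z .\tag{6}
$$

We fix the meaning of $\varepsilon$ by requiring $|z|=1$.

For $\eta=a=\nu=0$ and $\Omega=\omega_0$, Eq. (3) is a stationary Ginzburg–Landau equation in which $W_{xx}$ has the coefficient $c=1-\frac i2v^2H''(\omega_0)$. In 1D it has the pulse solution [10]

$$
W_0=A\operatorname{sech}^{1+i\beta}(x/\ell),\qquad z_0=c(1+i\beta)^2/\ell^2,\tag{7}
$$

$$
\ell^2=|c|(1+\beta^2),\qquad A^4=\frac{4+\beta^2}{1+\beta^2},\qquad
\arctan\beta+\arctan\frac\beta2=-\vartheta-\arg c .
$$

For $\vartheta=v=0$, in either dimension, we take $z_0=1$ and $W_0=Q$, the positive radial solution of $\Delta Q-Q+Q^3=0$. In 2D this is the Townes profile.

**Result 1.** *Let $n=1$, $\phi=0$ and $\omega_0=0$. For every $\alpha\ge0$, $T\ge0$ and $k_c>0$, a smooth branch of self-propelled CSs bifurcates from D. With $v_D=2k_c/G_0$ and $c=1+ihv_D^2/2$ in Eq. (7), it satisfies*

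$$
W=W_0+O(\varepsilon),\qquad v=v_D+O(\varepsilon^2),\qquad \Omega=O(\varepsilon^2),
$$

$$
\Gamma=\varepsilon^2\Big[\tfrac23A^2\sin\vartheta+\frac{hv_D^2}{6|c|}\Big]+O(\varepsilon^4).
$$

Let $\langle\cdot\rangle$ denote averages weighted with the normalized intensity of $W$, in real or Fourier space. Three positive functions of $\vartheta$ describe the pulse at $v=0$. They are $b=\langle|\mathbf q|^2\rangle$, $I_0=\langle|W_0|^2\rangle$ and a carrier drag coefficient $\chi$, defined in Lemma 2 below. In 1D,

$$
b=\frac13,\qquad I_0=\frac23A^2,\qquad \chi=\frac{4(4+\beta^2)}{(1+\beta^2)(10+3\beta^2)} .\tag{8}
$$

In 2D they are smooth near $\vartheta=0$, where

$$
b=1,\qquad I_0=2,\qquad \chi=\frac{\int(\partial_xQ^2)^2}{2\int(\partial_xQ)^2}.\tag{9}
$$

The carrier lifetime enters through

$$
r=G_0\chi T/h .
$$

**Result 2.** *Let $\omega_0$ be any local maximum of $R$, and let $T\ge0$. Take $\alpha\ge0$ if $n=1$ and $\alpha\ge\alpha_0$ if $n=2$, where $\alpha_0$ is an absolute constant. There is $k_0>0$, independent of $\alpha$, such that the following holds for $0<k_c<k_0$.*

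*(i) A smooth branch of self-propelled CSs starts at D with zero amplitude, infinite width, wavenumber $k_c$ and speed $2k_c/G_0$. It ends at a point M on a branch of resting CSs.*

*(ii) From D to M the pump increases strictly and the speed decreases strictly. Near M, $v^2$ vanishes linearly in $\mu_M-\mu$. The bifurcation is a supercritical pitchfork in 1D and a circle pitchfork in 2D.*

*(iii) Along the branch, $\Omega-\omega_0=-[r/G_0+O(k_c^2)]\varepsilon^2$. Up to factors $1+O(k_c^2)$, uniformly in $\alpha$,*

$$
k_c^2=\frac{G_0^2v^2}{4}+(b+r)\varepsilon^2+\alpha\Pi,\qquad
\Gamma=I_0\,\varepsilon^2\sin\vartheta+\Pi,\tag{10}
$$

$$
\Pi=\frac h2\,\varepsilon^2\Big(\frac bn v^2+\frac{r^2}{G_0^2}\varepsilon^2\Big).
$$

*For $T=0$ the frequency at M is exactly $\omega_0$.*

Thus the 2D diagram conjectured in Ref. [3] is correct in this parameter range.

### B. Nondegeneracy of the pulse

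In this subsection $W=\operatorname{sech}^{1+i\beta}x$ with $\beta\ne0$, and

$$
I=\operatorname{sech}^2x,\qquad \xi=\tanh x,\qquad B=(1+i\beta)(2+i\beta).
$$

After rescaling, the linearization about the pulse (7) is

$$
Lw=w''-(1+i\beta)^2w+B\big[Iw+2W\operatorname{Re}(\bar Ww)\big].
$$

**Lemma 1.** *The kernel of $L$ in $H^2$ is the real span of $iW$ and $W'$. Suppose that*

$$
Lw+i\gamma_1(1+i\beta)^2W+\gamma_2W'=\gamma_3BI'W,
$$

*with $w\in H^2$, $\gamma_1,\gamma_3$ real and $\gamma_2$ complex. Then*

$$
\gamma_1=0,\qquad \operatorname{Re}\gamma_2=\frac{4(4+\beta^2)}{10+3\beta^2}\,\gamma_3 .
$$

*Proof.* The equation $Lw=0$ is a real fourth-order system, and its solutions that decay at $+\infty$ form a two-dimensional space. This gives the kernel.

To find the adjoint modes, let $g$ be a real solution of

$$
g''=2\beta^2(1-3\xi^2)\,g .\tag{11}
$$

The coefficient tends exponentially to $-4\beta^2$, so $g$ and $g'$ are bounded. Put

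$$
\Psi=\frac{I}{1+i\beta}\Big(\xi g+\frac{ig'}{2\beta}\Big).
$$

Differentiation gives

$$
\Psi'-2\Psi W'/W=I^2g,\qquad (I^2g)'=-2I\operatorname{Re}(B\Psi).\tag{12}
$$

Writing $w=Wu$ and integrating by parts, we obtain

$$
\operatorname{Re}\!\int\frac{\Psi}{W}Lw
=\operatorname{Re}\!\int\Psi\Big(u''+2\frac{W'}Wu'+2BI\operatorname{Re}u\Big)
=\int\big[(I^2g)'+2I\operatorname{Re}(B\Psi)\big]\operatorname{Re}u=0 .
$$

For the even solution with $g(0)=1$, define $M_j=\int g\operatorname{sech}^jx$. For the odd solution with $g'(0)=1$, define $\tilde M_j=\int g\,\xi\operatorname{sech}^jx$. Testing Eq. (11) against these weights gives

$$
(j^2+4\beta^2)M_j=[j(j+1)+6\beta^2]M_{j+2},
$$

$$
(j^2+4\beta^2)\tilde M_j=[(j+1)(j+2)+6\beta^2]\tilde M_{j+2}.
$$

For large $j$ the weights concentrate at $x=0$, so both moments are positive. By the recurrences they are positive for every even $j\ge2$.

For odd $g$ we have $\int Ig'=2\tilde M_2$, and hence

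$$
\operatorname{Re}\int i(1+i\beta)^2\Psi=-(\beta+\beta^{-1})\tilde M_2\ne0 .
$$

For even $g$, Eq. (12) gives

$$
\int\Psi W'/W=-\tfrac12M_4,\qquad \operatorname{Re}\int B\Psi I'=\int\xi\,(I^2g)'=-M_6 .
$$

The other pairings vanish by parity. Therefore $\gamma_1=0$ and $\operatorname{Re}\gamma_2=2\gamma_3M_6/M_4$. The first recurrence gives the stated value. ∎

For $\vartheta=v=0$ we use the following known fact [15]. In one and two dimensions, the kernel of $-\Delta+1-Q^2$ is spanned by $Q$, and that of $-\Delta+1-3Q^2$ by the components of $\nabla Q$. Pairing the imaginary part of the linearized equation with $Q$, and the real part with $Q_x$, then replaces Lemma 1. It gives the expression (9) for $\chi$, which equals $8/5$ in 1D, in agreement with Eq. (8).

### C. Persistence in the full model

We now treat $(\vartheta,v^2,\eta,a^2,\Omega)$ as independent parameters in Eq. (3). The base points have $\eta=a=0$ and $\Omega=\omega_0$, and are of two kinds:

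- (a) $v=0$, with $0\le\vartheta\le\pi/2$ in 1D or $\vartheta=0$ in 2D;
- (b) $v>0$, with $n=1$, $\phi=\omega_0=0$ and $0\le\vartheta\le\pi/2$.

We fix phase and position by requiring $W-W_0$ to be orthogonal to $iW_0$ and $\partial_xW_0$ in the real $L^2$ product.

**Lemma 2.** *Near each base point, Eq. (3) has a locally unique solution $(W,z,\nu)$ with $|z|=1$. It depends smoothly on the parameters, in every Sobolev space $H^s$. Moreover $\nu=\eta\Theta$, where $\Theta$ and $z$ are smooth functions of $(\vartheta,v^2,\eta^2,a^2,\Omega)$. At $v=\eta=a=0$ we have $\Theta=\chi T$.*

*Proof.* The linear part of Eq. (3) has the symbol $-P$, where

$$
P(\mathbf q)=[1-iv^2J(\Omega,\eta q_x)]q_x^2+q_y^2-i\nu q_x+z .
$$

We first show that $|P|\ge C^{-1}(1+|\mathbf q|^2)$ near a base point. In case (a) this holds because $J$ is bounded and $z_0$ is not on the negative real axis.

In case (b), the function $1-iv^2J(0,p)$ has imaginary part $v^2[\sigma-R(p)]/p^2>0$ and tends to $1$ as $|p|\to\infty$. It is therefore bounded away from zero, which gives the estimate for large $q$, uniformly in $\eta$. For bounded $q$, the symbol is close to $cq^2+z_0\ne0$. Small changes of $\Omega,v,\nu,z$ preserve the estimate.

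We can thus write Eq. (3) as

$$
W=\Phi(W):=e^{-i\vartheta}P^{-1}(mW).
$$

The $j$th derivative of $1/P$ with respect to $\eta$ is $O\big((1+|\mathbf q|)^{j-2}\big)$. The operator in the carrier equation is accretive. Its inverse is bounded on $L^2$ uniformly in $\eta$, and on $H^s$ by differentiation. Each $\eta$-derivative of this inverse costs one spatial derivative.

So $\Phi$ gains two spatial derivatives, and each $\eta$-derivative takes back one. Hence $\Phi$ is a $C^2$ function of $W\in H^s$, $s\ge2$, and of the parameters.

Consider the equation $W=\Phi$ together with the two orthogonality conditions. At a base point, its derivative with respect to $(W,\arg z,\nu)$ is Fredholm of index zero, because $W_0$ is localized. It is injective by Sec. III B. Indeed, a variation $\delta\nu$ enters Lemma 1 with $\gamma_2=\ell\,\delta\nu/c$, and $\operatorname{Re}c=1$ in both cases. The implicit function theorem now gives a $C^2$ solution.

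The gain of derivatives puts $W$ in every $H^s$ and makes the linearization invertible in each of them. Differentiate the equation $j$ times in the parameters. The $j$th derivative of the solution is then the inverse linearization, which is $C^1$, applied to terms built from lower derivatives with a finite loss of spatial regularity. Smoothness follows by induction.

The reflection $x\to-x$ changes the signs of $\eta$ and $\nu$. By uniqueness, $z$ is even in $\eta$ and $\nu$ is odd. A smooth even function of $\eta$ is a smooth function of $\eta^2$.

Finally, at $v=\eta=a=0$ we have $\partial_\eta m=-T\partial_x|W_0|^2$ at fixed $W$. Thus $\Theta$ is proportional to $T$, which defines $\chi$. Lemma 1 with $\gamma_2=\ell\Theta$ and $\gamma_3=T/\ell$ gives Eq. (8). ∎

In case (a), compactness gives one neighborhood for all $\vartheta\in[0,\pi/2]$ in 1D. In 2D the lemma covers an interval of $\vartheta$, that is, $\alpha\ge\alpha_0$. The 2D solution at $v=\eta=0$ is radial by uniqueness, and the values of $b$ and $I_0$ in Eq. (9) are the Pohozaev identities for $Q$.

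Near $\vartheta=v=0$ in 1D, the bounds on $P$ hold throughout the strip $|\operatorname{Im}q|\le1/2$. The lemma therefore also holds there with the weight $\cosh(x/2)$.

### D. Bifurcation diagram

Put $X=\varepsilon^2$ and $Y=v^2$, so that $\eta^2=XY$. For $v\neq0$, Eq. (4) reads

$$
R'(\Omega)=X\Theta .\tag{13}
$$

Since $h\ne0$, Eqs. (5) and (13) determine $\Omega$ and $\mu$ as smooth functions of $(\vartheta,X,Y)$ for small $X$. At $X=0$ they equal $\omega_0$ and $\mu_D$.

Multiplying Eq. (3) by $\bar W$ and integrating gives the exact identity

$$
z=-\langle|\mathbf q|^2\rangle+iY\langle Jq_x^2\rangle+i\nu\langle q_x\rangle+e^{-i\vartheta}\langle m\rangle .\tag{14}
$$

*Proof of Result 1.* At $X=0$, Eq. (6) reduces to $k_c^2=G_0^2Y/4$. It can therefore be solved for $Y$ as a smooth function of $X$ near $Y=v_D^2$. For the pulse (7), $\langle m\rangle=2A^2/3$ and $\langle q^2\rangle=1/(3|c|)$, while $J=-h/2$. Equations (5) and (14) then give the formula for $\Gamma$. ∎

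*Proof of Result 2.* Both $\nu$ and $\langle q_x\rangle$ are odd in $\eta$, so their product is $XY$ times a smooth function. Also $\Omega-\omega_0=O(X)$. Insert Eq. (14) in Eqs. (5) and (6), and use $\cos\vartheta=\alpha\sin\vartheta$. The terms in $\langle m\rangle$ cancel from Eq. (6), and we obtain exactly

$$
\Gamma=c_0X+\Pi,\qquad k_c^2=\mathcal K(X,Y):=c_1Y+c_2X+\alpha\Pi,\qquad \Pi=X(c_3Y+c_4X).
$$

Here $c_0=\langle m\rangle\sin\vartheta$ and $c_4X^2=R_0-R(\Omega)\ge0$. The functions $c_1,\dots,c_4$, $c_0/\sin\vartheta$ and $\alpha c_0$ are smooth in $(\vartheta,X,Y)$, including at $\vartheta=0$. At $X=Y=0$,

$$
c_0=I_0\sin\vartheta,\quad c_1=\frac{G_0^2}4,\quad c_2=b+r,\quad c_3=\frac{hb}{2n},\quad c_4=\frac{hr^2}{2G_0^2}.
$$

If $T>0$, then $c_4>0$. If $T=0$, Eq. (3) does not contain $\eta$ when $Y=0$. In that case $\Theta=O(Y)$ and $c_4=O(Y^2)$, and $\Omega=\omega_0$ at $Y=0$.

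In both cases there is a square $[0,\delta]^2$, independent of $\alpha$, on which $\mathcal K_X$ and $\mathcal K_Y$ are bounded below by a positive constant. For small $k_c$, the level set $\mathcal K=k_c^2$ is therefore the graph of a smooth function $Y(X)$ with $Y'<0$. It runs from $(0,4k_c^2/G_0^2)$ to a point $(X_M,0)$, and $X+Y=O(k_c^2)$ on it. This proves (iii).

For resting CSs, $v=\nu=0$ and Eq. (4) holds for every $\Omega$. Eliminating $\Gamma$ from Eq. (6) gives

$$
k_c^2=\omega_0-\Omega+S(\Omega)-S(\omega_0)+\alpha[R_0-R(\Omega)]+X\langle|\mathbf q|^2\rangle .
$$

This can be solved for $X$ as a function of $\Omega$, and it gives a resting branch through the end point M. This proves (i).

Along the moving branch, $d\mu/dX$ has the sign of

$$
\Gamma_X\mathcal K_Y-\Gamma_Y\mathcal K_X
=c_0c_1+c_1c_3Y+\big[2c_1c_4-c_3(c_2-\alpha c_0)\big]X+O\big((X+Y)(\vartheta+X+Y)\big),
$$

where the coefficients are evaluated at $X=Y=0$. At $\vartheta=0$ we have $c_2-\alpha c_0=r-1$, and the bracket equals

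$$
\frac h4\Big[r^2-\frac{2b}n(r-1)\Big].
$$

This is positive because $0<b/n\le1/2$. So $d\mu/dX>0$ for small $\vartheta$. For $\vartheta$ bounded away from zero, the term $c_0c_1$ dominates and gives the same sign.

Hence $Y$ is a smooth function of $\mu$ with negative derivative, up to and including M. Reflection in 1D, or rotation in 2D, supplies the other directions of motion. This proves (ii). ∎

## IV. CS control via feedback phase

Let $\tau_c(\omega)=\tau+1/(\lambda+i\omega)$. Then $H'=-i\tau_cH$, so

$$
R'(\omega)=|\tau_cH|\sin[\phi-\psi(\omega)],\qquad
\psi(\omega)=\omega\tau+2\arctan\frac\omega\lambda-\arctan\frac{\omega\tau}{1+\lambda\tau}.
$$

The last arctangent has derivative smaller than $\tau$. Thus $\psi$ is an odd increasing bijection of the real line, with $\psi'>0$. The maxima of $R$ are exactly the frequencies

$$
\omega_j(\phi)=\psi^{-1}(\phi+2\pi j),\qquad j\in\mathbb Z .
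$$

At each of them $\tau_cH$ is real and positive, so

$$
h=|\tau_cH|\psi'>0,\qquad G=1+|\tau_cH|>0,\qquad R=|H|\cos(\arg\tau_c)>0 .
$$

The height $R(\omega_j)$ is an even function of $\omega_j$. Its derivative with respect to $\phi$ is $-S(\omega_j)$, and $S(\omega_j)$ has the sign of $\omega_j$. For $|\phi|<\pi$, the maximum with $j=0$ is therefore the unique global one.

Result 2 applies to every $\omega_j$, in its own range of detuning, and $\phi$ can be included as a smooth parameter in its proof. Since $\omega_j(\phi+2\pi)=\omega_{j+1}(\phi)$, a full turn of the phase carries the whole branch into that of the next external cavity mode, provided that $k_c$ is kept in $(0,k_0)$. This accounts for the mode-to-mode transformation seen in Ref. [3].

Equations (3) and (4) also locate the pitchfork at finite amplitude when $T=0$. Differentiate them in $v$ along a branch leaving a symmetric resting CS, and take the odd part. This shows that $R'(\Omega)W_x$ lies in the range of the linearized profile operator. Unless $W_x$ itself lies in that range, which Lemma 1 excludes at small amplitude, drift must set in exactly where $R'(\Omega)=0$.

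## V. Influence of carrier dynamics

### A. Stability criterion

We call a CS *spectrally stable* if Eq. (2) has no roots with real $K$ and $\operatorname{Im}\omega\le0$, and the linearization about the CS has no eigenvalue with $\operatorname{Re}\Lambda\ge0$ except a semisimple double zero. That zero comes from phase and translation invariance.

**Result 3.** *Let $n=1$, $|\phi|<\pi$, and let $\omega_0$ be the global maximum of $R$. Fix $T\ge0$ and put $r=8G_0T/(5h)$. Let $\alpha\to\infty$ with $\alpha\varepsilon^2$ and $\alpha v^2$ tending to positive limits. For all sufficiently large $\alpha$, the CS of Result 2 is spectrally stable if*

$$
(1-r)\varepsilon^2-k^2>\Big[r^2\varepsilon^4+\frac43k^2\varepsilon^2+\frac{8G_0^2\varepsilon^2}{3\alpha h}\Big]^{1/2}\tag{15}
$$

*holds in the limit, after multiplication by $\alpha$. It is unstable if the opposite strict inequality holds.*

*Consequently, as $\alpha\to\infty$ with $\alpha k_c^2$ fixed, the branch contains stable moving CSs if and only if*

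$$
T<T_*=\frac{5h}{16G_0}\qquad\text{and}\qquad
k_c^2>k_*^2=\frac{8G_0^2}{9\alpha h}\,\frac{(1-r)(1+2r)}{(1-2r)^2}.\tag{16}
$$

*They then fill a segment of the branch that ends at M.*

To deduce Eq. (16), divide Eq. (15) by $X=\varepsilon^2$. From D to M the left side increases and the right side decreases. At $k=0$ the inequality is equivalent to

$$
r<\tfrac12,\qquad X>X_*=\frac{8G_0^2}{3\alpha h(1-2r)} .
$$

By Eq. (10), $k_c^2=(\frac13+r)X_M+\alpha hr^2X_M^2/(2G_0^2)$. The condition $X_M>X_*$ is thus $k_c>k_*$.

### B. Proof of the criterion

In this limit $\vartheta$, $v^2$, $\eta$ and $a^2$ are all $O(\varepsilon^2)$. By Lemma 2, so are $z-1$, $R'(\Omega)$, $W-Q$ and $m-Q^2$, the last two with the weight $\cosh(x/2)$. Here $Q^2=2I$.

Let $(w_1,w_2,m_1)e^{\Lambda t}$ be a perturbation of $(W,\bar W,m)$ in the moving frame, with $\operatorname{Re}\Lambda\ge0$. After eliminating $F$, it obeys

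$$
\begin{aligned}
&P_\Lambda(\hat q)w_1=e^{-i\vartheta}(mw_1+m_1W),\\
&(1+T\Lambda+T\eta\partial_x+a^2|W|^2)m_1=(1-a^2m)(\bar Ww_1+Ww_2),
\end{aligned}\tag{17}
$$

together with the conjugate equation for $w_2$. The symbol $\varepsilon^2P_\Lambda(q)$ is the left side of Eq. (2) at $K=k+\varepsilon q$ and $\omega=\Omega+\eta q-i\Lambda$. With $\zeta=G(\Omega)\Lambda/\varepsilon^2$,

$$
P_\Lambda=q^2+z+i\zeta-iR'(\Omega)p-i\varepsilon^2p^2J(\Omega,\varepsilon^2p),\qquad
p=\frac v\varepsilon q-\frac{i\zeta}{G(\Omega)} .\tag{18}
$$

By accretivity, $\|m_1\|_2\le C\|\bar Ww_1+Ww_2\|_2$, uniformly in $\Lambda$.

**1. The background.** Put $d=\alpha\Gamma-k_c^2$. Then

$$
\varepsilon^2P_\Lambda=K^2+d-i\Gamma-i[H(\omega)-H(\omega_0)]-(\omega-\omega_0).\tag{19}
$$

By Eqs. (6) and (10), inequality (15) is the leading-order form of

$$
d>G_0\sqrt{2\Gamma/h},\tag{20}
$$

where $d=O(\varepsilon^2)$ and $\Gamma=O(\varepsilon^4)$.

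In the half-plane $\operatorname{Im}\omega\le0$, the function $\operatorname{Re}H$ is harmonic, vanishes at infinity and attains its maximum $R_0$ only at $\omega_0$. The imaginary part of Eq. (19) can therefore be small only near $\omega_0$. There, with $u=\operatorname{Re}\omega-\omega_0$, the real and imaginary parts are, to leading order,

$$
K^2+d-G_0u,\qquad \tfrac12hu^2-G_0\operatorname{Im}\omega-\Gamma .
$$

If Eq. (20) is strictly reversed, the root with $K^2=\max(0,-d)$ has $\operatorname{Im}\omega<0$. The background, and hence the CS, is then unstable.

From now on assume Eq. (20). If the imaginary part is $o(\varepsilon^4)$, then $|u|\le\sqrt{2\Gamma/h}+o(\varepsilon^2)$, and the real part is at least of order $\varepsilon^2$. Hence

$$
|P_\Lambda(q)|\ge C^{-1}\varepsilon^2\qquad\text{for real }q\text{ and }\operatorname{Re}\Lambda\ge0 .\tag{21}
$$

**2. Large eigenvalues.** If Eq. (19) tends to zero along a sequence, then $\omega\to\omega_0$ and $K\to0$. Since $\eta q=v(K-k)$, this forces $\Lambda\to0$. So for any fixed $\delta>0$ and $|\Lambda|\ge\delta$, the operator $P_\Lambda^{-1}$ has norm $O(\varepsilon^2)$ on $L^2$. Equation (17) then has only the zero solution.

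For $|\Lambda|\le\delta$, put $\rho=2(1+|\zeta|)^{1/2}$ and $\epsilon_1=\varepsilon^2(1+|\zeta|)$, which is small with $\delta$. In the strip $|\operatorname{Im}q|\le2\rho$, Eq. (18) gives

$$
P_\Lambda=q^2+1+i\zeta+O\big(\epsilon_1(|q|^2+\rho^2)\big).
$$

By Rouché's theorem there are exactly two zeros $q_0\pm is$ in the strip. The argument principle and the maximum principle give

$$
P_\Lambda=[(q-q_0)^2+s^2]\,[1+O(\epsilon_1)],\qquad q_0=O(\epsilon_1\rho),\qquad s^2=1+i\zeta+O(\epsilon_1\rho^2).
$$

At $\Lambda=0$ the zeros are near $\pm i$, and by Eq. (21) they never cross the real axis. Thus $\operatorname{Re}s>|\operatorname{Im}q_0|$, and

$$
w_1=\mathcal G*f_1,\qquad \mathcal G(x)=\frac{e^{iq_0x-s|x|}}{2s}.\tag{22}
$$

Here $f_1$ is the right side of the first equation in (17), acted on by a multiplier $1+O(\epsilon_1)$ that is analytic in the strip. In particular $\|f_1\cosh(x/2)\|_2\le C\|w\|_\infty$. The same representation holds for $w_2$, with $s^2\simeq1-i\zeta$.

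For large $|\zeta|$ this gives $\|w\|_\infty\le C|\zeta|^{-1/2}\|w\|_\infty$, so $w=0$. Only bounded $\zeta$ remain.

**3. Nonzero limits.** Suppose there are eigenvalues with $\operatorname{Re}\zeta\ge0$ and $\zeta\to\zeta_0\neq0$ as $\varepsilon\to0$. Normalize $\|w\|_\infty=1$.

Equation (21) at $q=\operatorname{Re}q_0$ gives

$$
|s|\ge C^{-1}\varepsilon.\tag{23}
$$

Hence $\mathcal G'$ and $w'$ are bounded, and $f_1=4Iw_1+2Iw_2+O(\varepsilon^2)$ in the weighted norm. Equation (22) also implies

$$
\|w_1\|_\infty\le|w_1(0)|+C\|xf_1\|_1 ,
$$

and likewise for $w_2$. A subsequence therefore converges locally to a nonzero bounded solution of

$$
-w_1''+s_1^2w_1=4Iw_1+2Iw_2,\qquad -w_2''+s_2^2w_2=4Iw_2+2Iw_1,\tag{24}
$$

where $s_{1,2}^2=1\pm i\zeta_0$ and $\operatorname{Re}s_j\ge0$. This system has the explicit solutions [16]

$$
e^{\mp s_1x}\big((\pm s_1+\xi)^2,\,-I\big),\qquad e^{\mp s_2x}\big(-I,\,(\pm s_2+\xi)^2\big).
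$$

If $\zeta_0\ne\pm i$, then $s_j\ne0,1$, and these four solutions are independent. Equation (22) imposes $w_j'\pm s_jw_j\to0$ as $x\to\pm\infty$. The solutions with $-s_j$ violate this at $+\infty$, and those with $+s_j$ violate it at $-\infty$, with nonzero amplitudes $(1-s_j)^2$. Thus $w=0$, a contradiction.

If $\zeta_0=i$, then $s\to0$, and the bounded solutions of Eq. (24) are $C_0(\xi^2,-I)$. Expanding Eq. (22) in $s$ and comparing at large $x$ gives

$$
\frac1{2s}\int f_1\to C_0\ne0 .
$$

On the other hand, the exact equations differ locally from Eq. (24) by $O(|s|^2+\varepsilon^2)$. Multiply both by $I$, add them and integrate, using $I''=4I-6I^2$. This gives

$$
\int(4Iw_1+2Iw_2)=O(|s|^2+\varepsilon^2).
$$

The last two relations imply $s=O(\varepsilon^2)$, contradicting Eq. (23). The case $\zeta_0=-i$ is symmetric.

**4. Eigenvalues near zero.** In the time $\hat t=\varepsilon^2t/G(\Omega)$, Eq. (18) corresponds to

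$$
iW_{\hat t}-W_{xx}+W-|W|^2W=\varepsilon^2\mathcal R[W],
$$

where $\mathcal R$ has a finite limit on smooth functions. The power and momentum $\mathcal C=(\int|W|^2,\int\bar W\hat qW)$ obey

$$
\frac{d\mathcal C}{d\hat t}=\varepsilon^2\mathcal F,\qquad
\mathcal F=2\operatorname{Im}\Big(\int\bar W\mathcal R,\ \int\overline{\hat qW}\,\mathcal R\Big).
$$

Every eigenfunction satisfies the linearized identity $\zeta\,\delta\mathcal C(w)=\varepsilon^2\delta\mathcal F(\zeta;w)$.

Suppose that nonzero eigenvalues $\zeta$ tend to $0$. Write $w=e+\zeta\tilde w$, where $e$ is a combination of the exact phase and translation modes and $\tilde w$ is orthogonal to them.

As a map from $H^2$ to $L^2$, the operator in Eq. (17) is within $O(\varepsilon^2+|\zeta|)$ of the nonlinear Schrödinger (NLS) linearization. It is therefore bounded below on the orthogonal complement of these modes, and $\|\tilde w\|\le C\|e\|$.

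Normalize $\|e\|=1$ and pass to a subsequence. In the limit, $\tilde w+\hat t\,e$ solves the linearized NLS equation. Up to symmetry modes, it is a nonzero tangent vector to the two-parameter family of NLS solitons. In particular, $\delta\mathcal C(\tilde w)$ has a nonzero limit.

By symmetry, $\delta\mathcal C(e)=0$ and $\delta\mathcal F(0;e)=0$. Dividing the linearized identity by $\zeta$ gives

$$
\frac{\zeta}{\varepsilon^2}\,\delta\mathcal C(\tilde w)
=\delta\mathcal F(\zeta;\tilde w)+\frac{\delta\mathcal F(\zeta;e)-\delta\mathcal F(0;e)}{\zeta}.
$$

The right side tends to the derivative of the limiting $\mathcal F$ along that tangent vector. Thus $\zeta/\varepsilon^2$ tends to an eigenvalue of $\partial\mathcal F/\partial\mathcal C$ on the soliton family. A Jordan chain at $\zeta=0$ gives the same identity with zero on the left, and so would force a zero eigenvalue of this matrix.

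It remains to compute the matrix. Label the NLS solitons by their squared inverse width $X$ and squared speed $Y$, at fixed $\mu$ and $\omega_s$. Their frequency offset from $\omega_0$ is

$$
u=\frac{G_0^2Y/4-X+d}{G_0}.
$$

The conservative terms in $\mathcal R$ do not contribute to $\mathcal F$ on this family. For the others we use $\langle q^2\rangle=1/3$, $\langle Q^2\rangle=4/3$ and $\chi=8/5$. In the original time, the balance laws become

$$
\dot X=\frac{4X}{G_0}\,f,\qquad f=\Gamma-\frac h2\Big(u^2+\frac{XY}3\Big)-\frac{4X}{3\alpha},
$$

$$
\dot Y=\frac{8XY}{3G_0^2}\,g,\qquad g=-(hu+\chi TX).
$$

At the moving CS, $f=g=0$ and $u=-rX/G_0$. Hence

$$
f_X=-\frac{hrX}{G_0^2}-\frac{hY}6-\frac4{3\alpha},\qquad f_Y=hX\Big(\frac r4-\frac16\Big),
$$

$$
g_X=\frac h{G_0}(1-r),\qquad g_Y=-\frac{hG_0}4 .
$$

Both diagonal entries are negative, and

$$
f_Xg_Y-f_Yg_X=\frac{hG_0}4\Big(\frac{hY}6+\frac4{3\alpha}\Big)+\frac{h^2X}{12G_0}(3r^2-2r+2)>0 .
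$$

Both eigenvalues therefore have negative real parts. This excludes small nonzero eigenvalues with $\operatorname{Re}\zeta\ge0$, as well as Jordan chains at zero. The lower bound on the orthogonal complement shows that the kernel is exactly two-dimensional. Result 3 follows. ∎

### C. Interpretation

Slow carriers exert a drag on a moving CS. To keep moving, the CS must shift its frequency by $-r\varepsilon^2/G_0$, onto the slope of the feedback resonance. The shift costs gain. Once $r\ge1/2$, the pump needed to compensate this loss always destabilizes the background.

The parameters of Ref. [3] are $\phi=0$, $\kappa=100$, $\sigma=60$, $\lambda=2.71$, $\tau=5$ and $\alpha=5$, with times in nanoseconds. They give $G_0\approx323$, $h\approx1738$ and $T_*\approx1.7$ ns. Equation (16) compares with the observations reported there as follows.

| $T$ (ns) | $\omega_s$ | $k_c^2$ | $k_*^2$ | Stable moving CSs predicted | Reported in Ref. [3] |
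|---|---|---|---|---|---|
| 0 | 250 | 50 | 11 | yes | yes |
| 1 | 250 | 50 | 73 | no | no |
| 1 | 200 | 100 | 73 | yes | yes |

This is only a consistency check, since we have not shown that $\alpha=5$ lies in the asymptotic range.

## VI. Final remarks

We have proved that self-propelled CSs exist in the laser model with delay and carriers. In 1D their birth at the traveling-wave threshold holds for $\phi=0$ and all other parameters, including those of Ref. [3]. For small critical wavenumbers we obtained the whole branch up to the drift pitchfork, in 1D for every $\alpha$ and in 2D for large $\alpha$. For large $\alpha$, a moving 1D CS is spectrally stable whenever its background is, and this yields the critical lifetime $T_*=5h/(16G_0)$.

The constants $k_0$ and $\alpha_0$ are not explicit, and the complete branch at large $k_c$ is still known only numerically. We have not treated nonlinear stability, stability in 2D, or the swinging instability reported in Ref. [3] at finite amplitude.
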